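\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Li--Sun correspondence\\[2pt]
for elliptic affine Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Li and Sun that identifies
restricted modules for Lie algebras of elliptic affine type with type
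zero modules for a vertex $\C((z))$-algebra. The vertex algebra and
its action on a given module are obtained together, from one local
set of fields.
\end{abstract}

\section{Introduction}

An elliptic affine Lie algebra is a central extension of a current
algebra on the curve $s^2=t^3-2\beta t^2+t$, $t\ne0$ (see \cite{Br},
\cite{BCF}). For an ordinary affine Lie algebra, the restricted
modules of a fixed level are the modules for a vertex algebra (see
\cite{FZ}, \cite{LL}). Li and Sun \cite{LS} found the elliptic
counterpart of this fact. To a Lie algebra $\g$ with an invariant form
and a polynomial $p$ they attached a Lie algebra $\hat\g_p$ over $\C$,
a Lie algebra $\check\g_p$ over $\C((z))$, and an induced
$\check\g_p$-module $V=V_{\check\g_p}(\ell,0)$. They proved that $V$
is a vertex $\C((z))$-algebra and that its type zero modules are
exactly the restricted $\hat\g_p$-modules of level $\ell$
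\cite[Theorems 3.15 and 3.16]{LS}.

Their proof, the only earlier one known to us, has three stages. First
an auxiliary Lie algebra $K(\g,p)$ with a derivation is constructed by
a case-by-case computation, and $\hat\g_p$ and $\check\g_p$ are
obtained from it by two quotient constructions. Next the derivation is
carried down to $V$, and the existence theorem of \cite{FKRW} and
\cite{MP} is combined with a generation lemma from \cite{L3} to make
$V$ a vertex $\C((z))$-algebra. Finally, modules are treated by a
separate argument, based on the general construction of vertex
$\C((z))$-algebras in \cite{L3}.

In this paper we prove both theorems for all $\g$, $p$ and $\ell$,
including the existence of the two Lie algebras. The first stage is
replaced by the Leibniz rule. The other two are replaced by a single
argument. Given a restricted $\hat\g_p$-module $W$ of level $\ell$,
represent $f\in\C((z))$ by the field
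$$f(z+x)\oplus f(x)\quad\text{on}\quad V\oplus W.$$
Although $V$ and $W$ are modules for different Lie algebras, their
currents now obey the same commutation relations. The vertex algebra
$E$ generated by these fields and the currents is a quotient of the
induced module $V$, and evaluation on the vacuum vector of the first
summand shows that nothing is lost in the quotient. Thus $V\cong E$ is
a vertex algebra, and it acts on $W$ by construction.

The one theorem on vertex algebras that we quote is the textbook fact
that local fields generate an ordinary vertex algebra over $\C$
(Theorem \ref{tlocal}), on which \cite{LS} also relies. We do not need
$K(\g,p)$ or its ideals, a translation operator, the existence
theorem, or any result of \cite{L3} or \cite{LS}. The invariant form
is allowed to be degenerate.

Several ideas come from earlier work. Mapping an induced module into
an algebra of fields is the method of \cite{L1}, used for modules in
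\cite{LS}. Inverting such a map by evaluation on the vacuum, so as to
avoid a translation operator, is done in \cite[Theorem 2.9]{L2}; see
also \cite[Theorem 2.1]{R} and \cite[Section 5]{L3}. The treatment of
scalars as central elements agrees with \cite[Section 2.2]{MGP}, and
our cocycle is of Kassel's type \cite{K}, as in \cite{Br}. Adding the
adjoint module to a given module is also a familiar device. Our
contribution is the way these ideas are combined, in particular the
use of two different actions of $\C((z))$ on one direct sum.

Section 2 contains the definitions and one lemma on fields. In
Section 3 we construct the Lie algebras and prove the two theorems.

\section{Vertex $\C((z))$-algebras and type zero modules}

In this section we fix notation and show how fields on a direct sum
generate a vertex $\C((z))$-algebra.

Vertex algebras and their modules are over $\C$, in the sense of
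\cite{LL}. Binomials are expanded in nonnegative powers of the second
summand. Set $F=\C((z))$. For $f\in F$ put
$f(z+x)=\sum_{n\ge0}f^{(n)}(z)x^n/n!$; this defines a ring
homomorphism $F\to F[[x]]$. We abbreviate
$$\Delta=x_2^{-1}\delta(x_1/x_2)=\sum_{m\in\Z}x_1^{-m-1}x_2^m,
\qquad \partial=\partial/\partial x_2 .$$

\begin{de}[\cite{L3}, \cite{LS}]
A \emph{vertex $F$-algebra} is an $F$-vector space $E$ whose
underlying complex vector space is a vertex algebra, with
$$Y(f(z)u,x)\,g(z)v=f(z+x)g(z)Y(u,x)v\qquad(f,g\in F,\ u,v\in E).$$
A module $(W,Y_W)$ for this vertex algebra is of \emph{type zero} if
$Y_W(f(z)u,x)=f(x)Y_W(u,x)$ for all $f\in F$ and $u\in E$.
\end{de}

A \emph{field} on a complex vector space $M$ is an element of
$\E(M)=\Hom_\C(M,M((x)))$. For fields $\alpha,\beta$ and $n\in\Z$,
define a field $\alpha_n\beta$ by
\begin{equation}\label{eprod}
(\alpha_n\beta)(x)=\Res_{x_1}\bigl((x_1-x)^n\alpha(x_1)\beta(x)
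-(-x+x_1)^n\beta(x)\alpha(x_1)\bigr).
\end{equation}
For $n\ge0$ this is $\Res_{x_1}(x_1-x)^n[\alpha(x_1),\beta(x)]$. If
$\alpha(x_1)$ commutes with $\beta(x_2)$, then
\begin{equation}\label{ecentral}
\alpha_n\beta=0,\qquad
(\alpha_{-n-1}\beta)(x)=\frac1{n!}\alpha^{(n)}(x)\beta(x)
\qquad(n\ge0),
\end{equation}
because $(x_1-x_2)^{-n-1}-(-x_2+x_1)^{-n-1}=\partial^n\Delta/n!$.

For any module $(W,Y_W)$ for a vertex algebra, including the adjoint
module, taking residues in the Jacobi identity gives the commutator
and iterate formulas
\begin{align}
[Y_W(u,x_1),Y_W(v,x_2)]
&=\sum_{n\ge0}\frac1{n!}Y_W(u_nv,x_2)\,\partial^n\Delta,\label{ecomm}\\
Y_W(u_nv,x)&=Y_W(u,x)_nY_W(v,x).\label{eiter}
\end{align}

A set $S\subset\E(M)$ is \emph{local} if for all $\alpha,\beta\in S$
some power of $x_1-x_2$ annihilates $[\alpha(x_1),\beta(x_2)]$. We use
Li's theorem \cite{L1} in the form given in
\cite[Theorem 5.5.18]{LL}:

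\begin{thm}\label{tlocal}
Let $S\subset\E(M)$ be local. Let $\langle S\rangle$ be the smallest
subspace of $\E(M)$ that contains the identity $1_M$ and is stable
under the operators $\alpha_n$ for $\alpha\in S$, $n\in\Z$. Then
$\langle S\rangle$ is a vertex algebra with products \eqref{eprod} and
vacuum $1_M$, and $M$ is a module for it with
$Y_M(\alpha,x)=\alpha(x)$.
\end{thm}

Now let $M=V\oplus W$, where $V$ is a vector space over $F$ and $W$ is
a vector space over $\C$. Call a field on $M$ \emph{diagonal} if its
coefficients preserve $V$ and $W$ and are $F$-linear on $V$. Each
$f\in F$ gives a diagonal field
$$\bar f(x)=f(z+x)1_V\oplus f(x)1_W,$$
and the diagonal fields form an $F$-vector space under
$f(z)\cdot\alpha=\bar f(x)\alpha(x)$.

\begin{lem}\label{lsum}
Let $T$ be a local set of diagonal fields on $V\oplus W$. Then
$S=T\cup\{\bar f\mid f\in F\}$ is local, $E=\langle S\rangle$ is a
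vertex $F$-algebra, and $W$ is a type zero $E$-module with
$Y_W(\alpha,x)=\alpha(x)|_W$. As an $F$-vector space, $E$ is generated
from $1_M$ by the operators $\alpha_n$ for $\alpha\in T$, $n\in\Z$.
\end{lem}

\begin{proof}
Each $\bar f$ commutes with every diagonal field, so $S$ is local. The
products \eqref{eprod} of diagonal fields are diagonal, so all
elements of $E$ are diagonal. Since
$\frac{d}{dx}\bar f=\overline{f'}$, formula \eqref{ecentral} gives
$$Y(\bar f,y)\alpha=f(z+y)\cdot\alpha\qquad(\alpha\in E).$$
Thus $E$ is an $F$-subspace on which every $\bar f_n$ acts as an
element of $F$. This proves the last assertion.

As $\bar f_n\alpha=0$ for $n\ge0$, formula \eqref{ecomm} shows that
$Y(\bar f,x_1)$ commutes with $Y(\alpha,x_2)$. Hence every $\alpha_n$
is $F$-linear, and by \eqref{eiter} and \eqref{ecentral},
$$Y(f(z)\cdot\alpha,y)=Y(\bar f_{-1}\alpha,y)
=Y(\bar f,y)Y(\alpha,y)=f(z+y)Y(\alpha,y).$$
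So $E$ is a vertex $F$-algebra. Finally, $W$ is an $E$-submodule of
$M$, and it is of type zero because $\bar f(x)|_W=f(x)$.
\end{proof}

\section{Vertex $\C((z))$-algebras attached to the Lie algebras
$\hat\g_p$}

In this section we obtain $\hat\g_p$ and $\check\g_p$ from one
construction, identify the induced module with an algebra of fields,
and deduce the two theorems.

Fix $\ell\in\C$, a polynomial $p$ over $\C$, and a complex Lie algebra
$\g$ of any dimension with a symmetric invariant bilinear form
$\langle\cdot,\cdot\rangle$. Let $\h=\g^0\oplus\g^1$ be the sum of two
copies of the vector space $\g$, where $\g^0=\g$ and $a^i$ denotes the
copy of $a$ in $\g^i$. Reading superscripts modulo $2$, put
$$[a^i,b^j]=[a,b]^{i+j},\qquad
\langle a^i,b^j\rangle=\delta_{ij}\langle a,b\rangle .$$
For a polynomial $P$, write $P_{11}=P$ and $P_{00}=P_{01}=P_{10}=1$.

\begin{prop}\label{plie}
Let $K\supset\C$ be a field extension and let $P\in K[t]$. For
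$u\in\h$ set $u(x)=\sum_{n\in\Z}(u\otimes t^n)x^{-n-1}$. Then
$$L(K,P)=(K\otimes\h\otimes\C[t,t^{-1}])\oplus K\kk$$
is a Lie algebra over $K$, with $\kk$ central and with
\begin{equation}\label{erel}
\begin{split}
[u(x_1),v(x_2)]={}&\Bigl(P_{ij}(x_2)\,[u,v](x_2)
+\tfrac12\langle u,v\rangle P_{ij}'(x_2)\kk\Bigr)\Delta\\
&+\langle u,v\rangle P_{ij}(x_2)\kk\,\partial\Delta
\qquad\qquad(u\in\g^i,\ v\in\g^j).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
In components, \eqref{erel} says that $[u\otimes t^m,v\otimes t^n]$
equals
\begin{equation}\label{emodes}
[u,v]\otimes P_{ij}t^{m+n}+\langle u,v\rangle
\Res_t\bigl(\tfrac12P_{ij}'t^{m+n}+mP_{ij}t^{m+n-1}\bigr)\kk .
\end{equation}
Let $A=K((t))[s]/(s^2-P)$. Choose $h\in K((t))$ with $2hP=P'$ (take
$h=0$ if $P=0$). Setting $s'=hs$ extends $d/dt$ to a derivation of
$A$, since $(s^2-P)'=2h(s^2-P)$. Define $\tau:A\to K$ by
$\tau(f+gs)=\Res_tf$ for $f,g\in K((t))$. Then $\tau$ vanishes on
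derivatives. On $(\g\otimes A)\oplus K\kk$, let $\kk$ be central and
put
$$[a\otimes\alpha,b\otimes\beta]
=[a,b]\otimes\alpha\beta+\langle a,b\rangle\tau(\alpha'\beta)\kk .$$
This bracket is skew symmetric because $\tau((\alpha\beta)')=0$. By
the Jacobi identity of $\g$ and the cyclic symmetry of
$\langle a,[b,c]\rangle$, the cyclic sum of
$[a\otimes\alpha,[b\otimes\beta,c\otimes\gamma]]$ is
$\langle a,[b,c]\rangle\tau((\alpha\beta\gamma)')\kk=0$. So we have a
Lie algebra. Embed $L(K,P)$ in it by $\kk\mapsto\kk$ and
$a^i\otimes t^m\mapsto a\otimes s^it^m$ for $i=0,1$. As $s^2=P$ and
$s's=\frac12P'$, the bracket restricts to \eqref{emodes}.
\end{proof}

\begin{de}
Set $\hat\g_p=L(\C,p(t))$ and $\check\g_p=L(F,p(z+t))$. On a module
for either algebra, $u(n)$ denotes the action of $u\otimes t^n$. The
module has \emph{level $\ell$} if $\kk$ acts as $\ell$, and it is
\emph{restricted} if every $u(x)$ acts as a field.
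\end{de}

These are the Lie algebras of \cite{LS}: the four choices of $(i,j)$
in \eqref{erel} are the four defining relations given there.

Let $B_n\subset\check\g_p$ be the $F$-span of the elements
$u\otimes t^r$ with $u\in\h$ and $r\ge n$. The residue in
\eqref{emodes} vanishes if $m+n\ge1$ or $m=n=0$, so
\begin{equation}\label{efilt}
[B_m,B_n]\subset B_{m+n}\qquad\text{if }m+n\ge1\text{ or }m=n=0 .
\end{equation}
Let $B_0$ act on $F$ as zero and $\kk$ as $\ell$. With enveloping
algebras taken over $F$, set
$$V=V_{\check\g_p}(\ell,0)=U(\check\g_p)\otimes_{U(B_0\oplus F\kk)}F,
\qquad \vac=1\otimes1 .$$
For $u\in\h$, we also write $u$ for the vector $u(-1)\vac\in V$.

\begin{lem}\label{lres}
The $\check\g_p$-module $V$ is restricted.
\end{lem}

\begin{proof}
Suppose that $\xi\in V$ and $B_n\xi=0$ with $n\ge1$. By \eqref{efilt},
$B_r\,u(m)\xi=0$ for $r\ge\max(n,n-m)$. So the vectors annihilated by
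some $B_n$ form a submodule, and this submodule contains $\vac$.
\end{proof}

The relations of both Lie algebras come from one list of products.

\begin{lem}\label{lope}
Let $E$ be a vertex $F$-algebra with vacuum $\vac_E$. Let
$u\mapsto\bar u$ be a $\C$-linear map $\h\to E$ such that, for
$u\in\g^i$ and $v\in\g^j$,
\begin{equation}\label{eope}
\begin{gathered}
\bar u_0\bar v=p_{ij}(z)\overline{[u,v]}
+\tfrac12\ell\langle u,v\rangle p_{ij}'(z)\vac_E,\\
\bar u_1\bar v=\ell\langle u,v\rangle p_{ij}(z)\vac_E,\qquad
\bar u_n\bar v=0\quad(n\ge2).
\end{gathered}
\end{equation}
Then $E$ is a $\check\g_p$-module of level $\ell$ with
$u(x)=Y(\bar u,x)$, and every type zero $E$-module $W$ is a restricted
$\hat\g_p$-module of level $\ell$ with $u(x)=Y_W(\bar u,x)$.
\end{lem}

\begin{proof}
Substitute \eqref{eope} into \eqref{ecomm}. A scalar $f(z)$ comes out
of $Y(\cdot,x_2)$ as $f(z+x_2)$ and out of $Y_W(\cdot,x_2)$ as
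$f(x_2)$. We obtain \eqref{erel} with $\kk=\ell$, for $P(t)=p(z+t)$ on
$E$ and for $P=p$ on $W$. The operators $\bar u_n$ on $E$ are
$F$-linear by the definition of a vertex $F$-algebra.
\end{proof}

We come to the main step. Let $W$ be a restricted $\hat\g_p$-module of
level $\ell$, possibly zero, and put $M=V\oplus W$. For $u\in\h$, let
$\bar u$ act as $u(x)$ on each summand. By Lemma \ref{lres}, $\bar u$
is a diagonal field on $M$. On both summands, \eqref{erel} reads
\begin{equation}\label{eboth}
\begin{split}
[\bar u(x_1),\bar v(x_2)]={}&
\Bigl(\overline{p_{ij}}(x_2)\,\overline{[u,v]}(x_2)
+\tfrac12\ell\langle u,v\rangle\overline{p_{ij}'}(x_2)\Bigr)\Delta\\
&+\ell\langle u,v\rangle\overline{p_{ij}}(x_2)\,\partial\Delta .
\end{split}
\end{equation}
The right side is annihilated by $(x_1-x_2)^2$, so
$T=\{\bar u\mid u\in\h\}$ is local. Let $E_W$ be the vertex
$F$-algebra that Lemma \ref{lsum} attaches to $T$.

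\begin{prop}\label{pmain}
The relations \eqref{eope} hold in $E_W$, and there is an $F$-linear
bijection $\psi:V\to E_W$ such that
$$\psi(\vac)=1_M,\qquad \psi(u(n)\xi)=\bar u_n\psi(\xi)
\qquad(u\in\h,\ n\in\Z,\ \xi\in V).$$
\end{prop}

\begin{proof}
Applying $\Res_{x_1}(x_1-x_2)^n$ with $n\ge0$ to \eqref{eboth} gives
\eqref{eope}. By Lemma \ref{lope}, $E_W$ is a $\check\g_p$-module of
level $\ell$, and $B_0$ annihilates its vacuum $1_M$. The universal
property of the induced module gives an $F$-linear map $\psi$
satisfying the displayed identities. It is surjective by the last
assertion of Lemma \ref{lsum}.

For injectivity, we apply the field $\psi(\xi)$ to the vector
$\vac\in V\subset M$ and show that
\begin{equation}\label{ecreate}
\psi(\xi)(x)\vac\in\xi+xV[[x]]\qquad(\xi\in V).
\end{equation}
The vectors $\xi$ with this property include $\vac$, and they form an
$F$-subspace because $f(z+x)\in f(z)+xF[[x]]$. Let $\xi$ be one of
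them. Since $u(x_1)\vac\in V[[x_1]]$, the second term of \eqref{eprod}
contributes nothing to $(\bar u_n\psi(\xi))(x)\vac$. Therefore
$$\psi(u(n)\xi)(x)\vac
=\sum_{r\ge0}\binom nr(-x)^ru(n-r)\,\psi(\xi)(x)\vac
\ \in\ u(n)\xi+xV[[x]].$$
As $\vac$ generates $V$, this proves \eqref{ecreate}.
\end{proof}

Both theorems of Li and Sun now follow.

\begin{thm}\label{talg}
The $F$-vector space $V=V_{\check\g_p}(\ell,0)$ has exactly one vertex
$\C((z))$-algebra structure with vacuum $\vac$ such that
$Y(u,x)=u(x)$ for all $u\in\g\oplus\g^1$.
\end{thm}

\begin{proof}
Take any $W$ in Proposition \ref{pmain}, for instance $W=0$, and
transport the structure of $E_W$ to $V$ through $\psi$. The vacuum is
then $\vac$. We have $\psi(u)=\bar u_{-1}1_M=\bar u$, so the mode
$u_n$ is $\psi^{-1}\bar u_n\psi=u(n)$, as required.

By \eqref{eiter}, any structure as in the statement satisfies
$$Y(u(n)\xi,x)=u(x)_nY(\xi,x),\qquad Y(f(z)\xi,x)=f(z+x)Y(\xi,x).$$
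Together with $Y(\vac,x)=1_V$, these rules determine $Y$.
\end{proof}

\begin{thm}\label{tmain}
Every restricted $\hat\g_p$-module $W$ of level $\ell$ has exactly one
structure of a type zero $V_{\check\g_p}(\ell,0)$-module such that
\begin{equation}\label{ecorr}
Y_W(u,x)=u(x)\qquad(u\in\g\oplus\g^1).
\end{equation}
Conversely, \eqref{ecorr} makes every type zero
$V_{\check\g_p}(\ell,0)$-module a restricted $\hat\g_p$-module of
level $\ell$. These constructions are mutually inverse isomorphisms of
categories.
\end{thm}

\begin{proof}
Let $W$ be a restricted $\hat\g_p$-module of level $\ell$. By the
uniqueness in Theorem \ref{talg}, the structure transported to $V$
from $E_W$ does not depend on $W$. So $\psi:V\to E_W$ is an
isomorphism of vertex $F$-algebras, and it sends $u$ to $\bar u$. By
Lemma \ref{lsum}, $W$ is a type zero $E_W$-module on which $\bar u$
acts as $u(x)$. This proves existence. Uniqueness follows from
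$Y_W(\vac,x)=1_W$ and the rules
\begin{equation}\label{erec}
\begin{aligned}
Y_W(u(n)\xi,x)&=u(x)_nY_W(\xi,x),\\
Y_W(f(z)\xi,x)&=f(x)Y_W(\xi,x),
\end{aligned}
\end{equation}
which hold by \eqref{eiter} and the type zero condition.

The relations \eqref{eope} hold for the vectors $u\in V$, since they
hold for their images under $\psi$. So the converse follows from
Lemma \ref{lope}. The two constructions are mutually inverse by
\eqref{ecorr} and uniqueness. Finally, \eqref{erec} shows that a
linear map between two such modules intertwines the fields $u(x)$ if
and only if it intertwines the vertex operators of all $\xi\in V$.
Hence the two categories have the same morphisms.
\end{proof}

\begin{rem}
For $p(t)=t^3-2\beta t^2+t$, the relations \eqref{erel} of $\hat\g_p$
are the defining relations of the elliptic affine Lie algebra
$\hat\g_e$ in \cite[Section 3]{LS}, with its two further central
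elements $\kk_\pm$ set to zero. Thus, as in \cite{LS}, Theorem
\ref{tmain} describes the restricted $\hat\g_e$-modules on which $\kk$
acts as $\ell$ and $\kk_\pm$ act as zero.
\end{rem}

\end{document}
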